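\documentclass[a4paper]{amsart}

\title{The Segal conjecture for cyclic tensor powers of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\renewcommand{\:}{\colon}

\begin{document}

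\begin{abstract}
For a bimodule $M$ over a ring spectrum $R$, the Tate diagonal induces a map
from $\THH(R;M)$ to the $C_p$-Tate construction on $\THH(R;M^{\otimes_R p})$.
We determine the connective ring spectra of finite type for which this map is
a $p$-adic equivalence for all bounded below $M$. The criterion involves only
powers of the B\"okstedt class. It implies the Segal conjecture for $\THH$ of
every local ring spectrum of finite type that maps to $MU$. It also yields a
commutative ring spectrum of infinite chromatic height for which that
conjecture is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, and write $k$ for the field $\F_p$ and for its
Eilenberg--Mac\,Lane spectrum. Ring spectra are $E_1$ unless we say otherwise,
and $\otimes$ is the smash product. Let $R$ be a ring spectrum and let $M$ be
an $R$-bimodule. Placing $p$ copies of $M$ around a circle and tensoring them
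together over $R$ gives a spectrum $\THH(R;M^{\otimes_R p})$ with an action
of $C_p$. The Tate diagonal induces a natural \emph{Frobenius map}
$$
\varphi \: \THH(R;M) \longto \THH(R;M^{\otimes_R p})^{tC_p} \,,
$$
see \cite{LM12}, \cite{KMN}. We say that the \emph{Segal conjecture holds for
$(R;M)$} if $\varphi$ is a $p$-adic equivalence. For $M=R$ the map $\varphi$ is
the cyclotomic Frobenius, and we speak of the Segal conjecture for $\THH(R)$.

When $R$ is the sphere spectrum $S$, the Segal conjecture holds for all
bounded below $M$ \cite[III.1.7]{NS}. The case $M=S$ is the theorem of Lin
\cite{Lin} and Gunawardena \cite{Gun}. We ask which other ground rings have
this property, and give a complete answer for rings of \emph{finite type}. By
this we mean that $R$ is connective and each group $H_n(R;\F_p)$ is finite.

Recall B\"okstedt's calculation $\pi_*\THH(k)=k[\mu]$, with $|\mu|=2$. A
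\emph{simple $R$-module} will mean a simple left module $Z$ over the finite
ring $\pi_0(R)/p$. Write $Z^*$ for its $k$-linear dual. Cyclic invariance and
the evaluation pairing give a homomorphism
$$
\tr_Z \: \pi_*\THH(R;Z\otimes_k Z^*) \cong \pi_*\THH(k;Z^*\otimes_R Z)
\longto \pi_*\THH(k)=k[\mu] \,.
$$

\begin{thm} \label{thm:main}
Let $R$ be a ring spectrum of finite type. The Segal conjecture holds for
$(R;M)$, for every bounded below bimodule $M$, if and only if there is no
simple $R$-module $Z$ and no $r\ge0$ such that the image of $\tr_Z$ contains
$k[\mu^{p^r}]$.
\end{thm}

Call $R$ \emph{local} if $\pi_0(R)/p$ is a local ring with residue field $k$,
as happens when $\pi_0(R)=\Z$. Then $k$ is the only simple module, and $\tr_k$
is induced by the unique ring map $R\to k$. In this case the criterion has a
meaning that does not mention coefficients. Let $k[x]$ be the commutative
$k$-algebra associated to the graded polynomial ring with $|x|=2$.

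\begin{thm} \label{thm:local}
The following are equivalent for a local ring spectrum $R$ of finite type.
\begin{enumerate}
\item[(a)] The Segal conjecture holds for $(R;M)$, for all bounded below $M$.
\item[(b)] The image of $\tr_k\:\pi_*\THH(R;k)\to k[\mu]$ does not contain
$k[\mu^{p^r}]$ for any $r\ge0$.
\item[(c)] The Segal conjecture holds for $\THH(R')$, for every local ring
spectrum $R'$ of finite type that admits a ring map $R'\to R$.
\item[(d)] The Segal conjecture holds for $\THH(R\times_k k[x])$.
\end{enumerate}
If $R$ is an $E_2$ ring spectrum, they hold if and only if $\tr_k$ is zero in
all positive degrees.
\end{thm}

Condition (b) is often easy to check, and it passes from the target of a ring
map to its source. This gives the next result, in which nothing is assumed
about commutativity, evenness or torsion.

\begin{cor} \label{cor:mu}
Let $R$ be a local ring spectrum of finite type that admits a ring map to
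$MU$, to $BP$, or, if $p$ is odd, to $MSO$. Then the Segal conjecture holds for
$(R;M)$, for all bounded below $M$, and
$$
\THH(R)^{C_{p^n}} \longto \THH(R)^{hC_{p^n}}
$$
is a $p$-adic equivalence for each $n\ge1$.
\end{cor}

The corollary covers the Thom spectrum of every loop map $\Omega Y\to BU$,
where $Y$ is simply connected and of finite type. Among these are $MSU$, $MSp$
and all of the spectra $MU\langle 2n\rangle$. At odd primes it also covers
$MSpin$ and $MString$.

Lun{\o}e-Nielsen and Rognes \cite[\S1]{LR11} suggested that the failure of the
Segal conjecture for $\THH(R)$ in the familiar examples is tied to a chromatic
truncation of $R$. Our criterion shows that there is another source of failure,
a kind of ramification. A class $v_n$ need not be killed; it can be enough to
make it decomposable.

\begin{thm} \label{thm:example}
There is an $E_\infty$ ring spectrum $R$ of finite type, with $\pi_0(R)=\Z$ and
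$K(n)_*(R)\ne0$ for all $n\ge0$, such that the Segal conjecture for $\THH(R)$
is false.
\end{thm}

One question is left open. When $R$ fails the criterion, we exhibit a bimodule
for which the Segal conjecture is false, but we do not decide what happens for
the particular bimodule $M=R$.

\subsection{Organization}
Section~2 states a formula for the cofiber of $\varphi$ over the ground ring
$k$, and explains how it is used. Section~3 collects the formal properties of
$\varphi$. Section~4 computes the action of topological Hochschild cohomology
of $k$ on $\THH(k)^{tC_p}$, and Section~5 deduces the formula.
Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~6.
Corollary~\ref{cor:mu} and Theorem~\ref{thm:example} are proved in Section~7.

\subsection{History}
For $R=S$, the Segal conjecture for $M$ of finite type is due to
Lun{\o}e-Nielsen and Rognes \cite{LR12}. Nikolaus and Scholze \cite{NS} removed
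the finiteness hypothesis, and our reduction to simple bimodules follows
theirs. For $M=R$, the conjecture was proved for $MU$ and $BP$ in \cite{LR11},
and for Ravenel's spectra $X(n)$ and $T(n)$ in \cite{AKQ}. It is known to hold
in high degrees, with suitable finite coefficients, for $k$, $\Z$, the Adams
summand and $BP\langle n\rangle$, by \cite{HM97}, \cite{BM94}, \cite{AR02} and
\cite{HW22}. We know of no earlier necessary and sufficient condition.

Hahn and Wilson \cite{HW21}, at $p=2$, and Nikolaus \cite{Nik}, at all primes,
deduced the case $R=S$ from B\"okstedt periodicity by descent. The substitution
$\mu\mapsto\mu+y$ in Proposition~\ref{prop:action} also occurs in their
arguments. Here we read it as the statement that the cofiber of $\varphi$ is a
corepresentable functor of the bimodule, which is what lets us vary $R$. The
passage to modules over an endomorphism ring is in the spirit of \cite{DGI}.
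Lemma~\ref{lem:injective} is an instance of Margolis' self-injectivity theorem
for $P$-algebras \cite{Mar}.

\section{Strategy of proof}

Write $C(R;M)$ for the cofiber of $\varphi$. The Segal conjecture for $(R;M)$
says that $C(R;M)/p$ is contractible. We shall see that $C(R;-)$ is exact and
commutes with limits of Postnikov towers. It therefore suffices to treat
bimodules of the form $X\otimes_k Z^*$, with $X$ and $Z$ simple. For these,
cyclic invariance gives an equivalence
$$
C(R;X\otimes_k Z^*) \simeq C(k;Z^*\otimes_R X) \,.
$$
The ground ring is now $k$, and all dependence on $R$ is in the coefficients.

Put $\Lambda=k\otimes k$, so that $k$-bimodules are $\Lambda$-modules. For a
$\Lambda$-module $B$ let
$$
E^*(B)=\pi_{-*}\map_\Lambda(B,k) \,, \qquad \Gamma=E^*(k) \,.
$$
Composition makes $\Gamma$ a graded ring and $E^*(B)$ a graded $\Gamma$-module.
We say that $B$ is \emph{degreewise finite} if it is bounded below and all of
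its homotopy groups are finite.

\begin{thm} \label{thm:cofiber}
For degreewise finite $\Lambda$-modules $B$ there are a natural equivalence
$$
C(k;B)\simeq\Sigma^{-2}\map_\Lambda(k,B)
$$
and a natural isomorphism
$$
\pi_*C(k;B)\cong\Hom_\Gamma(E^*(B),\Gamma) \,,
$$
under which $\pi_j$ corresponds to the homomorphisms that lower degrees by
$j+2$.
\end{thm}

The ring $\Gamma$ is a divided power algebra on one generator. It is
self-injective, and yet it has nonzero ideals whose annihilator is zero. The
criterion in Theorem~\ref{thm:main} says that a certain ideal $J_Z$ is of this
kind, for each simple module $Z$.

Apart from the formal properties of the Tate diagonal, the proof of
Theorem~\ref{thm:main} uses only the following calculation.

\begin{thm}[B\"okstedt \cite{Bok}, Hesselholt--Madsen \cite{HM97}; see also
{\cite[IV.4.13]{NS}}] \label{thm:input}
The cyclotomic Frobenius $\THH(k)\to\THH(k)^{tC_p}$ induces the inclusion of
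graded rings $k[\mu]\subset k[\mu^{\pm1}]$ on homotopy groups.
\end{thm}

\section{Cyclic tensor powers}

All ring spectra in this section are connective.

\begin{dfn} \label{dfn:phi}
Let $T(R;M)=\THH(R;M)$ be the realization of the Hochschild construction
$[q]\mapsto M\otimes R^{\otimes q}$. Let $T^{(p)}(R;M)$ be the realization of
$$
[q]\longmapsto (M\otimes R^{\otimes q})^{\otimes p} \,,
$$
where the $p$ blocks are placed around a circle. The last face map multiplies
the last factor of each block into the first factor of the next block.
Rotation of the blocks gives a $C_p$-action, and the underlying spectrum is
$\THH(R;M^{\otimes_R p})$. Put $F(R;M)=T^{(p)}(R;M)^{tC_p}$. The Frobenius
$\varphi$ is the composite
$$
|M\otimes R^{\otimes\bullet}| \longto
\bigl|((M\otimes R^{\otimes\bullet})^{\otimes p})^{tC_p}\bigr|
\longto F(R;M)
$$
of the levelwise Tate diagonal and the assembly map.
\end{dfn}

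The coherence needed here is provided by \cite[III.3.1, III.3.8]{NS}. For a
finite free $C_p$-set $U$ and a family of spectra $(X_{\bar u})$ indexed by
$U/C_p$, the Tate diagonal is a map
$$
\bigotimes_{\bar u\in U/C_p}X_{\bar u}\longto
\Bigl(\bigotimes_{u\in U}X_{\bar u}\Bigr)^{tC_p} \,.
$$
It is lax symmetric monoidal, and it is natural for multilinear maps of
families that lie over $C_p$-maps of indexing sets. We apply it to finite
subsets of a circle and their preimages in the $p$-fold cover. For $M=R$ this
is the construction of the cyclotomic Frobenius in \cite[III.2]{NS}. See
\cite{KMN} for a systematic treatment of coefficients.

It follows that $T$, $F$ and $\varphi$ are natural and lax symmetric monoidal
in the pair $(R;M)$. In particular, if $A$ is a commutative $\Lambda$-algebra,
then
\begin{equation} \label{eq:ringmaps}
A\longto T(k;A)\longto F(k;A)
\end{equation}
are maps of commutative ring spectra, natural in $A$. Moreover, $T(k;-)$ and
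$F(k;-)$ take $A$-modules to modules over $T(k;A)$ and $F(k;A)$, respectively.

\begin{lemma} \label{lem:exact}
The functors $T(R;-)$, $F(R;-)$ and $C(R;-)$ are exact. Each of them takes a
bounded below bimodule $M$ to the limit of its values on the truncations
$\tau_{\le n}M$.
\end{lemma}

\begin{proof}
Both claims are clear for $T$, so it is enough to treat $F$. The functor
$T^{(p)}$ is the diagonal of a cyclically symmetric functor of $p$ bimodules,
which preserves colimits in each variable. A cofiber sequence $M'\to M\to M''$
therefore gives a finite equivariant filtration of $T^{(p)}(R;M)$, with first
layer $T^{(p)}(R;M')$ and last layer $T^{(p)}(R;M'')$. The intermediate layers
are sums over the nonempty proper subsets of $C_p$ of a given cardinality. The
group $C_p$ permutes these subsets freely, so those layers are induced and have
trivial Tate construction. Thus $F$ is exact.

If $M$ is bounded below, the connectivity of the map
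$T^{(p)}(R;M)\to T^{(p)}(R;\tau_{\le n}M)$ tends to infinity with $n$. Homotopy
fixed points preserve the resulting limit. So do homotopy orbits, since they
preserve connectivity. Hence the Tate construction preserves it.
\end{proof}

\begin{lemma} \label{lem:cyclic}
Let $X$ be an $(R,R')$-bimodule and let $Y$ be an $(R',R)$-bimodule. There is
an equivalence
$$
C(R;X\otimes_{R'}Y)\simeq C(R';Y\otimes_R X) \,,
$$
natural in $R$, $R'$, $X$ and $Y$. It is compatible with the corresponding
equivalence for $T$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{dfn:phi} to a circle with two marked points. That is, use
the bisimplicial spectrum
$$
([q],[r])\longmapsto X\otimes R'^{\otimes r}\otimes Y\otimes R^{\otimes q}
$$
and its levelwise $p$-th tensor power, with the blocks again placed around a
circle. This gives a spectrum $T(X,Y)$, a spectrum $T^{(p)}(X,Y)$ with
$C_p$-action, and a map $T(X,Y)\to T^{(p)}(X,Y)^{tC_p}$.

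The augmentations $X\otimes R'^{\otimes r}\otimes Y\to X\otimes_{R'}Y$ lie over
the collapse of one arc of the circle, which lifts to the $p$-fold cover. They
define a map from this construction to that for $(R;X\otimes_{R'}Y)$,
compatible with the Frobenius maps. The map is an equivalence on $T$. It is
also an equivalence on $T^{(p)}$, because realization commutes with tensor
products, and hence on the Tate construction. Collapsing the other arc gives
the same comparison with $(R';Y\otimes_R X)$.
\end{proof}

\begin{lemma} \label{lem:sums}
Let $R$ be of finite type, and let $N$ be a finite discrete bimodule with
$pN=0$. If $C(R;N)$ is contractible, then so is $C(R;\bigoplus_V N)$, for every
set $V$.
\end{lemma}

\begin{proof}
The functor $T$ preserves sums, so we must show that
$\bigoplus_V F(R;N)\to F(R;\bigoplus_V N)$ is an equivalence. Put
$W=T^{(p)}(R;N)$. This spectrum is connective with finite homotopy groups, and
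so is $T(R;N)$. The spectrum $T^{(p)}(R;\bigoplus_V N)$ is the sum of
$\bigoplus_V W$ and an induced spectrum, indexed by the nonconstant functions
$C_p\to V$. The Tate construction commutes with sums of spectra whose homotopy
lies in a fixed finite range. Therefore
$$
F\Bigl(R;\bigoplus_V N\Bigr)\simeq\lim_n\,\bigoplus_V(\tau_{\le n}W)^{tC_p} \,.
$$
For each $j$, the groups $\pi_j(\tau_{\le n}W)^{tC_p}$ form a tower of finite
groups. Its limit is $\pi_jF(R;N)\cong\pi_jT(R;N)$, which is finite. Such a
tower is pro-isomorphic to the constant tower on its limit. This property is
preserved by $\bigoplus_V$, and the claim follows.
\end{proof}

\section{Divided power operations}

In this section and the next the ground ring is $k$, and we omit it from the
notation. Thus $T(B)=k\otimes_\Lambda B$. By adjunction,
\begin{equation} \label{eq:dual}
E^*(B)\cong\Hom_k(\pi_*T(B),k) \,.
\end{equation}
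Here $f\:B\to\Sigma^jk$ corresponds to $T(f)$ followed by the augmentation
$T(k)=\THH(k)\to k$. In particular, $\Gamma$ is one-dimensional in each even
degree $2n\ge0$, and zero in all other degrees. Let $D_n\in\Gamma^{2n}$ be the
class dual to $\mu^n$. By exactness, $\Gamma$ acts on $\pi_*T(k)$, $\pi_*F(k)$
and $\pi_*C(k)$.

\begin{prop} \label{prop:action}
The action of $\Gamma$ on $\pi_*F(k)=k[\mu^{\pm1}]$ is given by
$$
D_n\,\mu^m=\binom mn\mu^{m-n}
$$
for all $n\ge0$ and $m\in\Z$. Consequently
$D_iD_j=\binom{i+j}{i}D_{i+j}$, and $\pi_*C(k)=k[\mu^{\pm1}]/k[\mu]$ is a free
$\Gamma$-module of rank one, generated by $\mu^{-1}$.
\end{prop}

\begin{proof}
Consider the commutative $\Lambda$-algebra $A=k\otimes_\Lambda k$, with its two
$\Lambda$-algebra maps $\eta_L,\eta_R\:k\to A$. View $A$ as a $k$-module by way
of $\eta_R$. The powers of $\mu\in\pi_2A$ give a splitting
$$
A\simeq\bigoplus_{n\ge0}\Sigma^{2n}k\simeq\prod_{n\ge0}\Sigma^{2n}k
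$$
of $k$-modules, hence of $\Lambda$-modules. Let $D'_n\in\Gamma^{2n}$ be the
$n$-th component of $\eta_L$. It is adjoint to the $k$-linear projection
$A\to\Sigma^{2n}k$, so it is nonzero. Also $D'_0=1$.

Let $G$ be $T$ or $F$. By Lemma~\ref{lem:exact} we have
$G(A)\simeq\prod_n\Sigma^{2n}G(k)$. Let $y\in\pi_2G(A)$ be the image of
$\mu\in\pi_2A$ under \eqref{eq:ringmaps}. The inclusion of the $n$-th summand
of $A$ is $\eta_R$ followed by the $A$-module map that multiplies by $\mu^n$.
Applying $G$ to it gives $G(\eta_R)$ followed by multiplication by $y^n$. Hence
$$
\pi_*G(A)=(\pi_*G(k))[[y]]
$$
as graded rings, where power series are formed one degree at a time. The map
$G(\eta_L)$ induces a ring homomorphism
$$
\eta\:\pi_*G(k)\longto(\pi_*G(k))[[y]] \,,\qquad
\eta(a)=\sum_{n\ge0}D'_n(a)\,y^n \,.
$$

For $G=T$ we get $\eta(\mu)=\mu+cy$ with $c=D'_1(\mu)\in k$. The scalar $c$ is
nonzero by \eqref{eq:dual}. Since $\varphi$ is natural, the same formula holds
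for $G=F$. There $\mu$ is a unit, by Theorem~\ref{thm:input}, so for all
$m\in\Z$ we have
$$
\eta(\mu^m)=(\mu+cy)^m=\sum_{n\ge0}\binom mn c^n\mu^{m-n}y^n \,.
$$
Thus $D'_n\mu^m=c^n\binom mn\mu^{m-n}$. Taking $m=n$ shows that $D'_n=c^nD_n$,
and this proves the first formula.

The action on $k[\mu]$ is faithful, since $D_n\mu^n=1$. The product formula
follows by evaluating on $\mu^{i+j}$. Finally
$D_n\mu^{-1}=(-1)^n\mu^{-1-n}$, and these classes form a basis of
$k[\mu^{\pm1}]/k[\mu]$.
\end{proof}

We need two facts about $\Gamma$. Let $\Gamma(r)\subset\Gamma$ be spanned by
the $D_n$ with $n<p^r$. Recall that $\binom{i+j}{i}$ is nonzero modulo $p$
precisely when $i$ and $j$ add without carries in base $p$. Hence $\Gamma$ is
the tensor product of the algebras $k[D_{p^i}]/(D_{p^i}^p)$ for $i\ge0$, and
$\Gamma(r)$ is the product of the first $r$ factors.

\begin{lemma} \label{lem:injective}
The graded $\Gamma$-module $\Gamma$ is injective.
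\end{lemma}

\begin{proof}
We verify Baer's criterion. Let $J$ be a homogeneous ideal and let
$f\:J\to\Gamma$ be a homomorphism of degree $d$. The algebra $\Gamma(r)$ is
finite-dimensional and self-injective, and $\Gamma$ is free over it. So
$\Gamma$ is injective over $\Gamma(r)$, and there is an element
$x_r\in\Gamma^d$ with $f(a)=ax_r$ for all $a\in J\cap\Gamma(r)$. The set
$\Gamma^d$ is finite, so some element $x$ equals $x_r$ for infinitely many $r$.
Then $f(a)=ax$ for all $a\in J$.
\end{proof}

\begin{lemma} \label{lem:ann}
A homogeneous ideal $J\subset\Gamma$ has nonzero annihilator if and only if
there is an $r\ge0$ such that $J$ contains no $D_n$ with $n$ divisible by
$p^r$. In that case $\Ann(J)$ contains $D_n$ for some $n\ge1$.
\end{lemma}

\begin{proof}
If $m<p^r$, then $D_mD_{p^r-1-m}$ is a nonzero multiple of $D_{p^r-1}$. So the
homogeneous ideal $\Ann(J)$ is nonzero if and only if it contains some
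$D_{p^r-1}$. The product $D_{p^r-1}D_n$ is nonzero precisely when $p^r$ divides
$n$, and $J$ is spanned by the $D_n$ that it contains. This proves the first
claim. For the second, note that $D_{p^r-1}D_{p^r}=D_{2p^r-1}$.
\end{proof}

\section{The cofiber of the Frobenius}

\begin{proof}[Proof of Theorem~\ref{thm:cofiber}]
The degreewise finite $\Lambda$-modules form a stable $\infty$-category, on
which $C$ is exact. By the stable Yoneda lemma, the class
$\mu^{-1}\in\pi_{-2}C(k)$ determines a natural transformation
$$
\theta_B\:\Sigma^{-2}\map_\Lambda(k,B)\longto C(B) \,.
$$
For $B=k$ it sends $D_n$ to $D_n\mu^{-1}$, so it is an equivalence by
Proposition~\ref{prop:action}. The ring $\Lambda$ is connective with
$\pi_0\Lambda=k$. Each truncation $\tau_{\le n}B$ is therefore a finite
extension of shifts of $k$, and $\theta$ is an equivalence on it. The source
and target of $\theta$ both commute with the limit of the Postnikov tower, the
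target by Lemma~\ref{lem:exact}. Hence $\theta_B$ is an equivalence.

Composition of maps defines a natural homomorphism
\begin{equation} \label{eq:uct}
\pi_*\map_\Lambda(k,B)\longto\Hom_\Gamma(E^*(B),\Gamma) \,.
\end{equation}
Both sides take cofiber sequences to long exact sequences, the right-hand side
by Lemma~\ref{lem:injective}. The map is an isomorphism for $B=k$, and
therefore for each $\tau_{\le n}B$. The groups
$\pi_j\map_\Lambda(k,\tau_{\le n}B)$ are finite, so their limit over $n$ is
$\pi_j\map_\Lambda(k,B)$. On the other side, we have
$E^*(B)=\colim_nE^*(\tau_{\le n}B)$, because $E^j$ vanishes on $j$-connected
modules. Passing to the limit shows that \eqref{eq:uct} is an isomorphism.
\end{proof}

\begin{cor} \label{cor:image}
Let $\epsilon\:B\to k$ be a map of degreewise finite $\Lambda$-modules, and put
$J=\{D\in\Gamma\mid D\circ\epsilon=0\}$. The image of
$$
\epsilon_*\:\pi_*C(B)\longto\pi_*C(k)=\Gamma\cdot\mu^{-1}
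$$
is $\Ann(J)\cdot\mu^{-1}$. Furthermore, $D_n\in J$ if and only if $\mu^n$ is
not in the image of $\pi_*T(B)\to k[\mu]$.
\end{cor}

\begin{proof}
Under Theorem~\ref{thm:cofiber}, the map $\epsilon_*$ evaluates a homomorphism
$E^*(B)\to\Gamma$ at the element $\epsilon\in E^0(B)$. The submodule generated
by $\epsilon$ is $\Gamma/J$. Homomorphisms $\Gamma/J\to\Gamma$ correspond to
elements of $\Ann(J)$, and all of them extend to $E^*(B)$ by
Lemma~\ref{lem:injective}. The last statement follows from \eqref{eq:dual}.
\end{proof}

\section{The Segal conjecture}

\subsection{The general case}
Let $R$ be of finite type. A simple $R$-module $Z$ is a discrete
$(R,k)$-bimodule, and $Z^*$ is a discrete $(k,R)$-bimodule. If $X$ is another
simple module, the bar construction shows that the $\Lambda$-module
$Z^*\otimes_RX$ is degreewise finite.

\begin{dfn}
Let $\epsilon_Z\:Z^*\otimes_RZ\to k$ be the evaluation map, and put
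$$
J_Z=\{D\in\Gamma\mid D\circ\epsilon_Z=0\} \,.
$$
\end{dfn}

By Corollary~\ref{cor:image} and Lemma~\ref{lem:ann},
\begin{equation} \label{eq:criterion}
\Ann(J_Z)\ne0 \iff
\text{the image of $\tr_Z$ contains $k[\mu^{p^r}]$ for some $r$.}
\end{equation}

\begin{lemma} \label{lem:kills}
The ideal $J_Z$ annihilates $E^*(Z^*\otimes_RX)$, for every simple module $X$.
\end{lemma}

\begin{proof}
Since $Z$ is finite-dimensional over $k$, the functor $Z^*\otimes_R-$ from
$(R,k)$-bimodules to $k$-bimodules has right adjoint $Z\otimes_k-$. Write
$f^\sharp\:X\to\Sigma^jZ$ for the adjoint of a map
$f\:Z^*\otimes_RX\to\Sigma^jk$. For $D\in\Gamma$, naturality of the adjunction
gives
$$
(D\circ f)^\sharp=(Z\otimes_kD)\circ f^\sharp \,.
$$
The adjoint of $\epsilon_Z$ is the identity of $Z$. So if $D\in J_Z$, then
$Z\otimes_kD$ is null as a map of $(R,k)$-bimodules, and $D\circ f=0$ for all
$f$.
\end{proof}

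\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Ann(J_Z)\ne0$ for some $Z$. By Lemma~\ref{lem:cyclic} and
Corollary~\ref{cor:image}, the spectrum
$$
C(R;Z\otimes_kZ^*)\simeq C(k;Z^*\otimes_RZ)
$$
has a nonzero homotopy group. Its homotopy groups are $k$-vector spaces by
Theorem~\ref{thm:cofiber}, so its reduction modulo $p$ is not contractible.
Thus the Segal conjecture fails for $M=Z\otimes_kZ^*$.

Now suppose that $\Ann(J_Z)=0$ for all $Z$. By Lemma~\ref{lem:kills}, every
homomorphism $E^*(Z^*\otimes_RX)\to\Gamma$ takes values in $\Ann(J_Z)$, and so
is zero. Theorem~\ref{thm:cofiber} and Lemma~\ref{lem:cyclic} show that
$C(R;X\otimes_kZ^*)$ is contractible for all simple $X$ and $Z$.

Let $\bar R$ be the quotient of $\pi_0(R)/p$ by its radical. As $k$ is perfect,
the algebra $\bar R\otimes_k\bar R^{\mathrm{op}}$ is semisimple, and it is a
direct sum of bimodules of the form $X\otimes_kZ^*$. Every simple discrete
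bimodule killed by $p$ is therefore a summand of such a bimodule, and $C(R;-)$
vanishes on it. By Lemma~\ref{lem:sums}, the functor $C(R;-)$ vanishes on all
semisimple bimodules killed by $p$. The radical of the finite algebra
$(\pi_0(R)/p)\otimes_k(\pi_0(R)/p)^{\mathrm{op}}$ is nilpotent. By exactness,
$C(R;-)$ then vanishes on every discrete bimodule killed by a power of $p$.

Finally, let $M$ be bounded below. The homotopy groups of $M/p$ are killed by
$p^2$, so Lemma~\ref{lem:exact} gives
$$
C(R;M)/p\simeq C(R;M/p)\simeq\lim_nC(R;\tau_{\le n}(M/p))\simeq0 \,.
$$
In view of \eqref{eq:criterion}, this proves the theorem.
\end{proof}

\subsection{The local case}
Now let $R$ be local, and write $J=J_k$. The naturality in
Lemma~\ref{lem:cyclic} identifies the map $C(R;k)\to C(k;k)$ induced by $R\to k$
with the map induced by $\epsilon_k\:k\otimes_Rk\to k$. The same holds for $T$,
so $\tr_k$ is the homomorphism
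\begin{equation} \label{eq:bar}
\pi_*(k\otimes_{k\otimes R}k)\longto\pi_*(k\otimes_{k\otimes k}k)=k[\mu] \,.
\end{equation}

\begin{lemma} \label{lem:phix}
The image of $x$ under $k[x]\to\THH(k[x])\to\THH(k[x])^{tC_p}$ is nonzero in
homotopy.
\end{lemma}

\begin{proof}
Compose with the equivariant augmentation $\THH(k[x])\to k[x]$, where the
target has the trivial action. The result is the Tate-valued Frobenius
$k[x]\to k[x]^{tC_p}$ of \cite[IV.1]{NS}. Let $\rho$ be the real regular
representation of $C_p$. The image of $x$ is represented by the equivariant map
$x^p\:S^{2\rho}\to k[x]$, restricted along the diagonal $S^2\to S^{2\rho}$.

By the Thom isomorphism, the map $x^p$ defines a class in
$\pi_{2p}(k[x]^{hC_p})$. This class is nonzero, since it restricts to $x^p$.
The map $k[x]^{hC_p}\to k[x]^{tC_p}$ is injective on homotopy, because the
action is trivial and $p=0$ in $k$. Restriction along the diagonal multiplies
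by the Euler class of $2\rho-2$, which is a unit in Tate cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The equivalence of (a) and (b) is Theorem~\ref{thm:main}. A ring map $R'\to R$
between local ring spectra is compatible with the maps to $k$, so the image of
$\tr_k$ for $R'$ is contained in that for $R$. Thus (b) for $R$ implies (b) for
$R'$, hence (a) for $R'$. Taking $M=R'$ shows that (b) implies (c). The ring
$R\times_kk[x]$ is local and of finite type, and it maps to $R$, so (c) implies
(d).

Assume that (b) fails, and put $R'=R\times_kk[x]$. The composite
$R\to k\to k[x]$ gives a ring map $R\to R'$. The class $x$ gives a map of
$R$-bimodules $\Sigma^2k\to R'$, with values in the fiber of $R'\to R$. We
obtain a commutative square
$$
\xymatrix{
C(R;\Sigma^2k) \ar[r] \ar[d] & C(R';R') \ar[d] \\
C(k;\Sigma^2k) \ar[r] & C(k[x];k[x]) \,.
}
$$
By \eqref{eq:criterion} and Lemma~\ref{lem:ann}, the ideal $\Ann(J)$ contains
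some $D_n$ with $n\ge1$. By Corollary~\ref{cor:image}, there is a class
$c\in\pi_{-2n}C(R;\Sigma^2k)$ whose image under the left-hand map is the double
suspension of $\mu^{-1-n}$.

The map $F(k;\Sigma^2k)\to F(k[x];k[x])$ is linear over $F(k;k)$, and it takes
the generator to $\varphi(x)$. The image of $c$ in the lower right-hand corner
is therefore represented by
$$
\mu^{-1-n}\cdot\varphi(x)\in\pi_{-2n}\THH(k[x])^{tC_p} \,.
$$
This class is nonzero by Lemma~\ref{lem:phix}, since $\mu$ is a unit. It
remains nonzero in $C(k[x];k[x])$, since $\THH(k[x])$ is connective. So $c$ has
nonzero image in $\pi_{-2n}C(R';R')$. As $pc=0$, multiplication by $p$ on
$C(R';R')$ is not an equivalence, and (d) fails.

Finally, let $R$ be an $E_2$ ring spectrum. Then $R\to k$ is an $E_2$ map, and
\eqref{eq:bar} is a ring homomorphism. If it is zero in positive degrees, then
(b) holds. Otherwise its image contains some $\mu^n$ with $n>0$, so
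$D_n\notin J$. Choose $r$ such that the digit of $n$ at $p^r$ is nonzero. Then
$D_n$ is a multiple of $D_{p^r}$, so $D_{p^r}\notin J$, and $\mu^{p^r}$ lies in
the image. The image is a subring, so (b) fails.
\end{proof}

\section{Examples}

\subsection{Rings over complex cobordism}

\begin{lemma} \label{lem:polynomial}
Let $R$ be a local $E_2$ ring spectrum of finite type, such that $H_*(R;\F_p)$
is a polynomial algebra on classes of positive even degree. Then $\tr_k$ is
zero in positive degrees.
\end{lemma}

\begin{proof}
The multiplicative bar spectral sequence for the source of \eqref{eq:bar}
begins with $\Tor^{H_*(R;\F_p)}(k,k)$. This is an exterior algebra on classes
of filtration one and odd total degree, so the spectral sequence collapses.
The source of \eqref{eq:bar} is thus generated as an algebra by classes of odd
degree. All of these map to zero in $k[\mu]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
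The lemma applies to the $E_\infty$ ring spectrum $MU$, and to $MSO$ when $p$
is odd. It also applies to $BP$, which is $E_4$ by \cite{BM13}. These rings
therefore satisfy condition (b) of Theorem~\ref{thm:local}. Then so does $R$,
and (a) follows.

For the last claim we use \cite[II.4.9]{NS}; see also \cite{BBLR}. It says in
particular that if the Frobenius of a bounded below genuine cyclotomic spectrum
is a $p$-adic equivalence, then so are the maps from its $C_{p^n}$-fixed points
to its $C_{p^n}$-homotopy fixed points. We apply this to $\THH(R)$.
\end{proof}

\subsection{A ramified ring}
For $m>0$, let
$$
\sigma\:\pi_m\Lambda\longto\pi_{m+1}(k\otimes_\Lambda k)
$$
be the suspension homomorphism. It can be described as follows. For
$z\in\pi_m\Lambda$, the augmentation $\Lambda\to k$ extends over the cofiber
$\Lambda/z$ of $z\:\Sigma^m\Lambda\to\Lambda$, uniquely up to homotopy. Then
$\sigma z$ is the image of the generator of
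$\pi_{m+1}(k\otimes_\Lambda\Lambda/z)\cong k$.

The homomorphism $\sigma$ vanishes on decomposables. It is part of B\"okstedt's
calculation that it takes the algebra generator of degree $2p^i-1$ in the dual
Steenrod algebra $\pi_*\Lambda$ to a nonzero multiple of $\mu^{p^i}$; see
\cite{Bok} and \cite[\S1]{KN}. This generator is detected by the Milnor
primitive $Q_i$.

\begin{lemma} \label{lem:suspension}
Let $R$ be local and of finite type. Suppose that $z\in\pi_{2p^i-1}\Lambda$
satisfies $\langle Q_i,z\rangle\ne0$ and maps to zero in $\pi_*(k\otimes_Rk)$.
Then $\mu^{p^i}$ lies in the image of $\tr_k$.
\end{lemma}

\begin{proof}
The $\Lambda$-module map $\Lambda\to k\otimes_Rk$ extends over $\Lambda/z$. So
the map $\Lambda/z\to k$ factors through $\epsilon_k\:k\otimes_Rk\to k$.
Applying $k\otimes_\Lambda-$ shows that $\sigma z$ lies in the image of
$\tr_k$.
\end{proof}

\begin{remark}
The composite $k\otimes R\to k\otimes k\to k\otimes_Rk$ factors through $k$. So
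the lemma applies whenever $Q_i$ acts nontrivially on the generator of
$H^0(R;\F_p)$ given by $R\to k$. For an $E_2$ ring spectrum, this is enough to
violate the conditions of Theorem~\ref{thm:local}. In the example below, $z$ is
killed for a different reason.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $j=2p^2-2$. Let $v\in\pi_jMU$ be the coefficient of the term of degree
$p^2$ in the $p$-series of the universal formal group law. Write $MU\{-\}$ for
a free $E_\infty$ $MU$-algebra, and define
$$
R_0=MU\{a,b\}\otimes_{MU\{w\}}MU \,,\qquad |a|=2,\quad|b|=j-2,\quad|w|=j \,,
$$
where $w$ maps to $v-ab$ on the left and to $0$ on the right. All three
generators have positive degree, so $R_0$ is of finite type and $\pi_0R_0=\Z$.
The relation $v=ab$ holds in $\pi_*R_0$.

Let $MUP$ be periodic complex cobordism, an $E_\infty$ $MU$-algebra with a unit
$u$ in degree $2$. Sending $a$ to $u$ and $b$ to $u^{-1}v$ gives a ring map
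$R_0\to MUP$. Since $K(n)_*(MUP)\ne0$, we have $K(n)_*(R_0)\ne0$ for all $n$.

Let $I$ and $I_0$ be the fibers of $MU\to k$ and $R_0\to k$. We regard $v$ as
an element of $\pi_jI$. Its Hurewicz image in $H_*(MU;\F_p)$ is zero, because
the universal formal group law becomes isomorphic to the additive one over that
ring. Hence its Hurewicz image in $H_j(I;\F_p)$ equals $\partial z$ for some
$z\in\pi_{j+1}\Lambda$, where $\partial$ is the boundary homomorphism. The
orientation $MU\to k(2)$ of connective Morava $K$-theory takes $v$ to a
generator of $\pi_jk(2)$. This group is attached to $\pi_0k(2)$ by the
Postnikov invariant $Q_2$. It follows that $\langle Q_2,z\rangle\ne0$.

Now consider the commutative square of boundary homomorphisms
$$
\xymatrix{
\pi_{j+1}(k\otimes k) \ar[r]^-\partial \ar[d] & \pi_j(k\otimes I_0) \ar[d] \\
\pi_{j+1}(k\otimes_{R_0}k) \ar[r]^-\partial & \pi_j(k\otimes_{R_0}I_0) \,.
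}
$$
The lower map is injective, since $\pi_{j+1}(k\otimes_{R_0}R_0)=0$. By
naturality, the image of $z$ in the lower right-hand corner is the image of
$v=a\cdot b$ under the $\pi_*R_0$-linear map
$\pi_*I_0\to\pi_*(k\otimes_{R_0}I_0)$. The class $b$ lies in $\pi_*I_0$, and
$a$ acts on the target through $\pi_2k=0$. So this image vanishes, and $z$ maps
to zero in $\pi_*(k\otimes_{R_0}k)$.

By Lemma~\ref{lem:suspension}, the map $\tr_k$ for $R_0$ is nonzero in degree
$2p^2$. As $R_0$ is $E_\infty$, it fails all of the conditions in
Theorem~\ref{thm:local}. In particular, the Segal conjecture is false for
$\THH(R)$, where $R=R_0\times_kk[x]$. This is an $E_\infty$ ring spectrum of
finite type with $\pi_0R=\Z$. It maps to $R_0$, so $K(n)_*(R)\ne0$ for all $n$.
\end{proof}

\end{document}
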